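\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\gm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Existence and Uniqueness of Tate Resolutions\\
on Products of Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
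Eisenbud, Erman and Schreyer showed that a coherent sheaf on a product of projective spaces has a unique minimal Tate resolution, which displays the cohomology and the Beilinson monads of all its twists. We give a short proof, over any field, using only the Koszul complex and basic sheaf cohomology. The monads, twisted back, are quasi-isomorphic subcomplexes of a single complex. As a result, existence and uniqueness are the two directions of one criterion.
\end{abstract}

\section*{Introduction}

The cohomology groups of the twists of a coherent sheaf on projective space fit together into an exact complex of free modules over an exterior algebra, the \emph{Tate resolution} of \cite{EFS}. The monads of Beilinson \cite{Bei} can be read off from it. Eisenbud, Erman and Schreyer \cite{EES} extended this picture to products of projective spaces. They build the resolution as a limit of free resolutions attached to high truncations of a module, establish its exactness properties through corner complexes, and deduce uniqueness from algorithms that rebuild it from a monad. In this note we prove their theorem directly.

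We begin with the definitions. Let $K$ be any field, and let $\PP=\PP(W_1)\times\cdots\times\PP(W_t)$, with $\dim_K W_k=n_k+1$. We order $\ZZ^t$ termwise, write $1_k$ for its $k$-th basis vector, and put $|a|=\sum a_k$. Let $E$ be the exterior algebra on $\bigoplus W_k^*$, with $W_k^*$ in degree $-1_k$. Modules over $E$ are $\ZZ^t$-graded right modules, and free modules may have infinite rank. For a graded vector space $N$, the action on $\Hom_K(E,N)$ is $(\rho e)(f)=\rho(ef)$. The module $\omega=\Hom_K(E,K)$ is free of rank one, and its component of degree $a$ is
$$
\Lambda^aW:=\Lambda^{a_1}W_1\otimes\cdots\otimes\Lambda^{a_t}W_t .
$$

On $\PP(W_k)$ let $U_k=\ker(W_k\otimes\sO\to\sO(1))$, and set
$$
U^a=\Lambda^{a_1}U_1\boxtimes\cdots\boxtimes\Lambda^{a_t}U_t\ \subset\ \Lambda^aW\otimes\sO_\PP .
$$
In degree $0$, a homomorphism $\omega(a)\to\omega(b)$ is a contraction $\Lambda^aW\to\Lambda^bW$, and this carries $U^a$ into $U^b$. Thus $\omega(a)\mapsto U^a$ extends to an additive functor $\bU$ from free modules to sheaves. A \emph{Beilinson monad} for $\sF$ is a bounded complex of finite sums of the $U^a$ whose only cohomology is $\sF$, in degree $0$.

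Let $T$ be a complex of free $E$-modules. It is \emph{minimal} if the differential of $T\otimes_EK$ vanishes, and \emph{locally finite} if each $T_a=\bigoplus_dT^d_a$ has finite dimension. Given a proper subset $I\subsetneq\{1,\dots,t\}$, possibly empty, and integers $(c_i)_{i\in I}$, the summands $\omega(-b)$ with $b_i=c_i$ for all $i\in I$ form a subquotient complex, called a \emph{strand} of $T$. A \emph{Tate resolution} is a locally finite complex of free modules all of whose strands are exact. We write $T[r]^d=T^{d+r}$.

\begin{theorem}[{\cite[Theorem 0.1]{EES}}]\label{main}
Let $\sF$ be a coherent sheaf on $\PP$. There is a minimal Tate resolution $\bT(\sF)$ such that, for all $c\in\ZZ^t$, the complex $\bU(\bT(\sF)(c)[|c|])$ is a Beilinson monad for $\sF(c)$. Its terms are
\begin{equation}\label{terms}
\bT(\sF)^d\cong\bigoplus_{a\in\ZZ^t}\Hom_K\bigl(E,H^{d-|a|}(\PP,\sF(a))\bigr),
\end{equation}
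with the cohomology of $\sF(a)$ placed in multidegree $a$. Any minimal Tate resolution $T'$ such that $\bU(T')$ is a Beilinson monad for $\sF$ is isomorphic to $\bT(\sF)$.
\end{theorem}

\begin{example}
In the last assertion it would not be enough to assume $T'$ exact. On $\PP^1\times\PP^1$, let $T'$ be the tensor product of $\bT(\sO_{\PP^1})$, on the first factor, with the module $\omega$ of the second factor. This complex is minimal, locally finite and exact, and $\bU(T')=\sO$. But all its summands $\omega(-b)$ have $b_2=0$, so it is not $\bT(\sO)$.
\end{example}

In Section~\ref{construction} we define $\bT(\sF)$ as the minimal part of an explicit complex. This construction is due to Fl{\o}ystad \cite{Flo} for $t=1$, and to Brown and Erman \cite{BE1} for toric varieties, where the formula for the terms and the exactness properties are also proved. For quick proofs when $t=1$ see also Coand\u{a} \cite{Coa}.

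Our simplification concerns what remains, namely the monads and uniqueness. Brown and Erman recover a sheaf from its Tate resolution by way of a resolution of the diagonal \cite{BE1}. In \cite{BE2}, over an algebraically closed field of characteristic $0$, they identify the derived category of a smooth projective toric variety with a homotopy category of Tate resolutions, which gives another approach to uniqueness. That proof passes through a Koszul duality equivalence for unbounded complexes, obtained from a compact generation theorem. These results are much more general than Theorem~\ref{main}, but on a product of projective spaces an elementary comparison can take their place.

The comparison is made in Section~\ref{monads}. For a minimal Tate resolution $T$, all the complexes $\bU(T(c)[|c|])(-c)$ lie in one complex of sheaves $\bL(T)$, and two filtrations show that each inclusion is a quasi-isomorphism. The first filtration adapts the truncated Koszul complexes of \cite[\S6]{EFS} and \cite[\S2]{EES}. The second uses the strands to remove the truncation. In Section~\ref{uniqueness} we take global sections and obtain existence and uniqueness together. From the correspondence of Bernstein, Gel'fand and Gel'fand \cite{BGG} we need only the definitions of the two functors and their adjointness, which is a one-line identity. We use no equivalence of categories, no resolution of the diagonal and no regularity bounds, and we do not assume that Beilinson monads exist.

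\section{Construction from an injective resolution}\label{construction}

We use the following standard facts about sheaves. The Koszul complex
\begin{equation}\label{koszul}
\cdots\to\Lambda^{p+1}W_k\otimes\sO(-1)\to\Lambda^pW_k\otimes\sO\to\Lambda^{p-1}W_k\otimes\sO(1)\to\cdots
\end{equation}
on $\PP(W_k)$ is exact, and its sheaf of cycles in $\Lambda^pW_k\otimes\sO$ is $\Lambda^pU_k$. It is locally split, so it stays exact under pullbacks and tensor products. For $p>0$, its left part resolves $\Lambda^pU_k$ by sums of $\sO(-1),\dots,\sO(-n_k)$, which have no cohomology. Since $\sO$ has no higher cohomology, the K\"unneth formula gives
\begin{equation}\label{acyclic}
H^i(\PP,U^a)=0\quad\text{for all $i>0$ and all $a$.}
\end{equation}
By Serre's theorems, a coherent sheaf has finite-dimensional cohomology, and some twist of it is globally generated. The tensor product of an injective $\sO$-module with a vector bundle is injective. For these last facts see \cite[II.5.17, III.5.2, III.6.6]{Har}.

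Let $\gm$ be the maximal ideal of $E$. The socle $\soc F$ of a module $F$ is the submodule killed by $\gm$. If $F$ is free, then
$$
F\cong\bigoplus_b\,(\soc F)_b\otimes\omega(-b),
$$
and multiplication by a generator of the top exterior power in $E$ identifies $F/F\gm$ with a twist of $\soc F$, naturally in $F$. So a free complex is minimal exactly when its differential vanishes on the socle. Moreover, \emph{a map of free modules that is bijective on socles is an isomorphism}. Indeed, since $\gm$ is nilpotent, the map is onto by Nakayama's lemma, and a nonzero kernel would meet the socle.

A nonzero map $\omega(-b)\to\omega(-b')$ exists only if $b'\ge b$. Hence passing to a given strand is an additive functor, and exactness of strands is inherited by direct summands. The next lemma is well known.

\begin{lemma}\label{minimal}
Any complex $(R,\partial)$ of free $E$-modules decomposes as $T\oplus P$, where $T$ is a minimal free complex and $P$ is contractible.
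\end{lemma}

\begin{proof}
Split the complex of graded vector spaces $R/R\gm$ as $H\oplus C\oplus\partial C$, with $\partial$ zero on $H$ and injective on $C$. Lift homogeneous bases of $H$ and $C$ to homogeneous families $(u)$ and $(v)$ in $R$. Then the elements $u,v,\partial v$ form a basis of $R$. Let $P$ be the subcomplex generated by the $v$ and $\partial v$, and define an $E$-linear map $h$ by $h(\partial v)=v$ and $h(u)=h(v)=0$. The chain map $\partial h+h\partial\colon R\to P$ is the identity on $P$. Thus $P$ is contractible, and it has a complement $T\cong R/P$, which is free and minimal.
\end{proof}

Fix a coherent sheaf $\sF$ and a resolution $\sF\to(\sJ,\delta)$ by injective $\sO$-modules. Let $(x_{kj})_j$ and $(e_{kj})_j$ be dual bases of $W_k$ and $W_k^*$. Define
\begin{gather*}
R^d=\bigoplus_{a\in\ZZ^t}\Hom_K\bigl(E,\Gamma(\sJ^{d-|a|}(a))\bigr),\\
(\partial\rho)(f)=\delta(\rho(f))-(-1)^d\sum_{k,j}x_{kj}\,\rho(fe_{kj})\qquad(\rho\in R^d,\ f\in E),
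\end{gather*}
with the sections of $\sJ(a)$ placed in multidegree $a$. The two operators appearing in $\partial$ are $E$-linear, commute, and have square zero, so $R$ is a complex of free $E$-modules. Its socle consists of the $\rho$ that vanish on $\gm$, and evaluation at $1$ gives
\begin{equation}\label{socR}
(\soc R)_c=\Gamma(\sJ(c))[-|c|].
\end{equation}
Using Lemma~\ref{minimal}, write $R=\bT(\sF)\oplus P$ with $\bT(\sF)$ minimal and $P$ contractible. The inclusion of $\bT(\sF)$ and the projection onto it both induce quasi-isomorphisms on socles.

\begin{proposition}\label{is Tate}
The complex $\bT(\sF)$ is a Tate resolution with terms \eqref{terms}.
\end{proposition}

\begin{proof}
By minimality, $\soc\bT(\sF)$ is the cohomology of $\soc R$. So \eqref{socR} gives \eqref{terms}. Local finiteness follows, because $E$ and each $H^*(\PP,\sF(a))$ have finite dimension.

It remains to see that the strand of $R$ given by $I$ and $(c_i)_{i\in I}$ is exact. Its component of multidegree $m$ is the total complex of a double complex whose rows are, up to sign, the complexes $\Gamma(\sJ^q\otimes\sK)$, where
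$$
\sK=\bigoplus_{a\,:\ a_i=c_i\ \text{for}\ i\in I}\Lambda^{m-a}W\otimes\sO(a).
$$
Here $\sK$ is the box product of a vector bundle for each $i\in I$ and a twist of \eqref{koszul} for each $k\notin I$. There is at least one such $k$, so $\sJ^q\otimes\sK$ is a bounded exact complex of injectives, and therefore splits. The double complex thus has exact rows and finitely many columns, and its total complex is exact.
\end{proof}

\section{Beilinson monads of all twists}\label{monads}

For a complex $(T,\partial)$ of free $E$-modules, put
$$
\bL(T)=\bigoplus_{d,a}T^d_a\otimes\sO(-a),\qquad
\xi_k(\tau\otimes s)=\sum_j\tau e_{kj}\otimes x_{kj}s .
$$
We place $T^d_a\otimes\sO(-a)$ in cohomological degree $d-|a|$, and define the differential on it to be
$$
D=\partial+(-1)^d(\xi_1+\cdots+\xi_t).
$$
The $\xi_k$ have square zero, anticommute with each other and commute with $\partial$, so $D^2=0$.

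For $c\in\ZZ^t$, the common kernel of $\xi_1,\dots,\xi_t$ on $T_c\otimes\sO(-c)$ is a subcomplex $\bU_c(T)\subset\bL(T)$. A summand $\omega(-b)$ of $T$ contributes $\Lambda^{c-b}W$ to $T_c$, and on it $\xi_k$ acts, up to sign, as the Koszul differential of the $k$-th factor. Its contribution to $\bU_c(T)$ is therefore $U^{c-b}(-c)$. The differential of $\bU_c(T)$ is the restriction of $\partial$, as in the definition of $\bU$. Hence
\begin{equation}\label{Uc}
\bU_c(T)(c)=\bU\bigl(T(c)[|c|]\bigr).
\end{equation}
If $T$ is locally finite, this is a bounded complex of finite sums of the $U^a$.

\begin{proposition}\label{comparison}
If $T$ is a minimal Tate resolution, then the inclusion $\bU_c(T)\subset\bL(T)$ is a quasi-isomorphism for every $c\in\ZZ^t$.
\end{proposition}

\begin{proof}
Write $T=\bigoplus_bB_b\otimes\omega(-b)$ as a module, where $B_b$ is a vector space graded by cohomological degree. Then
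$$
\bL(T)=\bigoplus_{a\ge b}L_{a,b},\qquad L_{a,b}=B_b\otimes\Lambda^{a-b}W\otimes\sO(-a).
$$
The map $\xi_k$ sends $L_{a,b}$ to $L_{a-1_k,b}$. By minimality, $\partial$ sends $L_{a,b}$ to the sum of the $L_{a,b'}$ with $b'\ge b$ and $b'\ne b$. In particular the $L_{a,b}$ with $a\le m$ form a subcomplex $L_{\le m}$. Starting from $m=c$ and raising the coordinates of $m$ in turn, we exhaust $\bL(T)$. So it suffices to prove that
$$
L_{\le c}/\bU_c(T)\qquad\text{and}\qquad L_{\le m}/L_{\le m-1_k}
$$
are exact, for all $m$ and $k$. In each case we give the summands nonnegative integer weights that $D$ does not raise, and check that the weight-preserving part of $D$ is exact. By induction on $w$ the subcomplex of weight at most $w$ is then exact, and so is the union of these subcomplexes.

In the first quotient, give $L_{a,b}$ the weight $|c-b|$. This makes sense because $\bU_c(T)$ is the direct sum of its intersections with the $L_{c,b}$. The $\xi_k$ preserve the weight and $\partial$ lowers it. Fix $b\le c$ and put $p=c-b$. Under the $\xi_k$, each homogeneous basis vector of $B_b$ contributes to $L_{\le c}(c)$ a copy of the box product of the complexes
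$$
0\to\Lambda^{p_k}W_k\otimes\sO\to\Lambda^{p_k-1}W_k\otimes\sO(1)\to\cdots\to\sO(p_k)\to0,
$$
up to shift and sign. By \eqref{koszul}, the only cohomology of this box product is the subsheaf $U^p$ of its first term. That subsheaf is precisely the contribution to $\bU_c(T)(c)$, so the quotient is exact.

The second quotient is the sum of the $L_{a,b}$ with $a\le m$ and $a_k=m_k$. Give $L_{a,b}$ the weight $\sum_{i\ne k}(a_i-b_i)$. Now $\xi_k$ acts as zero. The other $\xi_i$ lower the weight, and so does each component of $\partial$ that changes some $b_i$ with $i\ne k$. What remains is a direct sum of shifts of complexes $\Sigma_a\otimes\sO(-a)$, where $\Sigma$ is a strand of $T$ obtained by fixing $(b_i)_{i\ne k}$. These are exact by hypothesis.
\end{proof}

\section{Existence and uniqueness}\label{uniqueness}

We keep $\sF$, $\sJ$ and $R$ as in Section~\ref{construction}, and let $T$ be any minimal Tate resolution. The following is the usual adjunction of \cite{BGG} and \cite[\S2]{EFS}.

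\begin{lemma}\label{adjunction}
Chain maps $\phi\colon\bL(T)\to\sJ$ correspond bijectively to chain maps $\psi\colon T\to R$, by the rule $\psi(\tau)(f)=\phi(\tau f)$.
\end{lemma}

\begin{proof}
Ignoring differentials, $\phi$ is a family of $K$-linear maps $T^d_a\to\Gamma(\sJ^{d-|a|}(a))$. The rule matches such families with the graded $E$-linear maps $\psi$, the inverse being $\phi(\tau)=\psi(\tau)(1)$. For $\tau\in T^d$ and $f\in E$,
\begin{align*}
\bigl((\partial\psi-\psi\partial)\tau\bigr)(f)
&=\delta\phi(\tau f)-(-1)^d\sum_{k,j}x_{kj}\,\phi(\tau fe_{kj})-\phi(\partial(\tau f))\\
&=(\delta\phi-\phi D)(\tau f).
\end{align*}
So $\psi$ is a chain map if and only if $\phi$ is.
\end{proof}

\begin{proposition}\label{criterion}
In Lemma~\ref{adjunction}, the map $\phi$ is a quasi-isomorphism if and only if $\soc\psi\colon\soc T\to\soc R$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
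Let $\sH^i$ be the $i$-th cohomology sheaf of the cone of $\phi$. Let $\phi_c\colon\bU_c(T)(c)\to\sJ(c)$ be the restriction of $\phi(c)$, and let $C_c$ be its cone. By Proposition~\ref{comparison}, the cohomology sheaves of $C_c$ are the $\sH^i(c)$. In particular the $\sH^i$ are coherent, and only finitely many are nonzero.

A global section of $\bU_c(T)(c)$ is an element $\tau\in T_c$ with $\sum_j\tau e_{kj}\otimes x_{kj}=0$ for all $k$. In other words, it is an element of $(\soc T)_c$. By \eqref{socR} and the formula $\phi(\tau)=\psi(\tau)(1)$, the map $\Gamma(\phi_c)$ is $(\soc\psi)_c$, up to shift. We must therefore show that all the $\sH^i$ vanish if and only if all the complexes $\Gamma(C_c)$ are exact.

The complex $C_c$ is bounded below, and by \eqref{acyclic} its terms have no higher cohomology. Suppose that $\sH^j=0$ for all $j<i$. By induction on the degree, the sheaves of boundaries of $C_c$ in degrees at most $i$ have no higher cohomology either. Consequently
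$$
H^i\bigl(\Gamma(C_c)\bigr)=\Gamma\bigl(\sH^i(c)\bigr).
$$
If all the $\sH^i$ vanish, this shows that every $\Gamma(C_c)$ is exact. Otherwise take the least $i$ with $\sH^i\ne0$, and choose $c$ so that $\sH^i(c)$ is globally generated. Then $\Gamma(C_c)$ is not exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{is Tate}, $T=\bT(\sF)$ is a minimal Tate resolution with the stated terms. The inclusion $\psi\colon T\to R$ is a quasi-isomorphism on socles. By Propositions~\ref{comparison} and~\ref{criterion}, both of the maps
$$
\bU_c(T)\hookrightarrow\bL(T)\xrightarrow{\ \phi\ }\sJ
$$
are quasi-isomorphisms. Twisting by $c$ and using \eqref{Uc}, we see that $\bU(T(c)[|c|])$ is a Beilinson monad for $\sF(c)$.

Now let $T'$ be a minimal Tate resolution such that $\bU(T')=\bU_0(T')$ is a Beilinson monad for $\sF$. By Proposition~\ref{comparison}, the only cohomology of $L=\bL(T')$ is $\sF$, in degree $0$. So $L$ maps quasi-isomorphically onto its quotient
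$$
0\to L^0/D(L^{-1})\to L^1\to L^2\to\cdots .
$$
This is a right resolution of $\sF$, so it has a map to the injective resolution $\sJ$ extending the identity of $\sF$. We obtain a quasi-isomorphism $\bL(T')\to\sJ$. By Proposition~\ref{criterion}, the corresponding map $T'\to R$ is a quasi-isomorphism on socles, and hence so is the composite $T'\to R\to\bT(\sF)$. The socles of these two minimal complexes have zero differential. Thus the composite is bijective on socles, and is an isomorphism.
\end{proof}

\begin{remark}
Proposition~\ref{comparison} also contains the twist and shift formula of \cite[Theorem~0.4]{EES}: for any Tate resolution $T$, the complexes $\bU(T(c)[|c|])$ and $\bU(T)(c)$ are quasi-isomorphic. By Lemma~\ref{minimal} we may take $T$ minimal, and then both are quasi-isomorphic subcomplexes of $\bL(T)(c)$.
\end{remark}

\begin{remark}
The proof applies to a bounded complex $\sF$ of coherent sheaves, with hypercohomology in \eqref{terms} and with ``a Beilinson monad for'' replaced by ``quasi-isomorphic to''. One takes for $\sJ$ a bounded below injective resolution of $\sF$. The only other change is in the uniqueness argument. There the map $\bL(T')\to\sJ$ exists because any morphism in the derived category with target $\sJ$ is represented by a chain map.
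\end{remark}

\end{document}
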